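\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{paralist}
\DeclareMathOperator{\pert}{pert}
\DeclareMathOperator{\skel}{skel}
\newcommand{\Faces}{\textsc{Faces}}
\newcommand{\Bad}{\textsc{BadFaces}}
\newcommand{\Z}{\mathbb{Z}}
\let\doendproof\endproof
\renewcommand{\endproof}{\hfill$\qed$\doendproof}

\title{Planar Embeddings with Prescribed Face Sizes:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Given a set $S$ of admissible face sizes, we ask whether a biconnected planar multigraph has an embedding in which every face has an admissible size. We determine the complexity of this problem for every set $S$, finite or infinite. It is polynomial-time solvable if $S\subseteq\{2,3,4\}$, if $S\subseteq\{2,4,6\}$, or if $S$ arises from all sizes or from all even sizes by excluding at most one size or one residue class. Whether $S$ contains~2 is irrelevant. For every other set the problem is NP-hard, even on simple graphs.

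We also classify, for every $S$, the problem of minimizing the number of inadmissible faces. Finally, when the face size is part of the input, we show that minimizing the largest face and making all faces equal are NP-hard already on series-parallel graphs.
\end{abstract}

\section{Introduction}

A planar graph can have exponentially many embeddings, and their faces can differ widely in size. Drawing algorithms usually keep the embedding they are given, so one would like to know which requirements on face sizes can be met efficiently.

Mutzel and Weiskircher~\cite{mw} gave an integer programming method for optimizing the cost of the facial cycles over all embeddings. Woeginger~\cite{woe} proved that minimizing the number of long faces is NP-hard. Da Lozzo and Rutter~\cite{dr} studied the problem of turning as many cycles of a given list as possible into faces.

The work closest to ours is by Da Lozzo, Jel\'inek, Kratochv\'il, and Rutter~\cite{djkr}, who considered two requirements. For ``all faces have size at most $k$'' (\textsc{MinMaxFace}) they gave polynomial algorithms for $k\le4$ and proved NP-completeness for $k\ge5$. For ``all faces have size exactly $k$'' (\textsc{UniformFaces}) they gave algorithms for $k=3,4,6$ and proved NP-completeness for $k=7$ and $k\ge9$. They left open the cases $k=5$ and $k=8$, the complexity on series-parallel graphs, and fixed-parameter tractability with respect to treewidth.

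We treat all requirements of this kind at once. Fix any set $S\subseteq\{2,3,\dots\}$, and call a face \emph{bad} if its size is not in $S$. The input is a biconnected planar multigraph. The problem $S$-\Faces{} asks whether it has an embedding without bad faces, and $S$-\Bad{} asks for an embedding with as few bad faces as possible.

\paragraph{Our Contributions.}
Write $\overline S=\{s\ge3 : s\notin S\}$. A \emph{progression} is a set of the form
\[
\{s\ge 3 : s\equiv r \pmod d\}
\]
with integers $r$ and $d\ge0$, where congruence modulo~0 means equality. Thus a progression is empty, a single number, or all members of a residue class from~3 on.

\begin{theorem}\label{thm:decision}
$S$-\Faces{} is polynomial-time solvable in each of the following cases.
\begin{compactenum}[(i)]
\item $S\subseteq\{2,3,4\}$ or $S\subseteq\{2,4,6\}$.
\item $\overline S$ is a progression.
\item All elements of $S$ are even, and the even elements of $\overline S$ form a progression.
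\end{compactenum}
For every other set $S$ it is NP-hard, even on simple graphs.
\end{theorem}

\begin{theorem}\label{thm:opt}
$S$-\Bad{} is polynomial-time solvable if $\overline S$ is a progression. For every other set $S$ it is NP-hard, even on simple graphs.
\end{theorem}

No assumption on $S$ is needed, not even decidability. Theorem~\ref{thm:decision} contains the dichotomy for \textsc{MinMaxFace} and shows that \textsc{UniformFaces} is tractable precisely for $k\in\{2,3,4,6\}$, unless $\mathrm{P}=\mathrm{NP}$. It also settles many other natural requirements.
\begin{compactitem}
\item Forbidding any one size is easy. Forbidding exactly two sizes, both at least~3, is always hard.
\item Requiring all faces to have size at least $k$ is easy for $k\le4$ and hard for $k\ge5$.
\item Requiring that no face size be divisible by $d$ is easy for every $d$. Requiring that all face sizes be divisible by $d$ is easy for $d\in\{1,2,4\}$ and hard otherwise.
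\end{compactitem}
The next theorem answers the remaining two questions of~\cite{djkr} in the negative, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:sp}
If $k$ is part of the input, then \textsc{MinMaxFace} and \textsc{UniformFaces} are NP-complete on simple biconnected series-parallel graphs, and hence on graphs of treewidth~2.
\end{theorem}

In Section~\ref{sec:hard} we show that every set outside our lists contains one of three arithmetic patterns, and that each pattern makes the problem hard. In Section~\ref{sec:easy} we give the algorithms, and in Section~\ref{sec:sp} we prove Theorem~\ref{thm:sp}.

Several ingredients are borrowed. Edges with a long and a short side, and the filling of faces with subdivided wheels, come from~\cite{djkr}. The encoding of three-dimensional matching by two weights follows Lenstra, Shmoys, and Tardos~\cite{lst}. The problem we solve in Section~\ref{sec:avoid} is a weighted, group-valued relative of the antifactor problem of Lov\'asz~\cite{lov} and Seb\H{o}~\cite{sebo}.

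\section{Preliminaries}\label{sec:prelim}

Graphs have no loops but may have parallel edges. Every face of a biconnected plane graph is bounded by a cycle, and the \emph{size} of the face is the length of that cycle.

We use two standard facts; see~\cite{mt}. A subdivision of a 3-connected planar graph has only one embedding up to reflection. A simple plane graph with at least four vertices is 3-connected if its faces are bounded by cycles, any two of which meet in nothing, one vertex, or one edge.

The \emph{SPQR-tree}~\cite{dt} of a biconnected planar graph $G$ can be computed in linear time~\cite{gm}. We root it at the Q-node of an arbitrary edge. Every other node $\mu$ represents a subgraph $\pert(\mu)$, which is attached to the rest of $G$ at two \emph{poles}. For a Q-node this subgraph is a single edge. Otherwise $\mu$ has a \emph{skeleton} $\skel(\mu)$, with one edge for each child and one \emph{parent edge} joining the poles. The skeleton is a cycle (S-node), a bundle of parallel edges (P-node), or a simple 3-connected graph (R-node).

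We consider only embeddings of $\pert(\mu)$ with both poles on the outer face. They arise by choosing, independently, an embedding of $\skel(\mu)$ and such an embedding for each child. The two paths between the poles along the outer face are the \emph{boundary paths}.

Our reductions start from the following NP-hard problems.
\begin{compactitem}
\item \textsc{Planar 3DM}~\cite{df}. Given disjoint sets $X_1,X_2,X_3$ of equal size and triples in $X_1\times X_2\times X_3$, choose triples that cover every element exactly once. The element--triple incidence graph is planar, and each element lies in two or three triples.
\item \textsc{Planar 3-Sat} with clauses of size two or three and at most three occurrences of each variable~\cite{fkmp}.
\item \textsc{Maximum Independent Set} on planar graphs of maximum degree three~\cite{gj77}.
\item \textsc{3-Partition} with numbers written in unary~\cite{gj79}.
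\end{compactitem}
We also use a theorem of Cornu\'ejols~\cite{cor}. Suppose each vertex of a graph has a set of allowed degrees whose consecutive elements differ by at most two. Then a spanning subgraph with allowed degrees, if one exists, can be found in polynomial time.

\section{Hard Sets of Face Sizes}\label{sec:hard}

Throughout this section we fix a \emph{unit} $u\in\{1,2\}$. We put $U=\{3,4,5,\dots\}$ if $u=1$ and $U=\{4,6,8,\dots\}$ if $u=2$. The second choice serves for sets without odd elements.

\subsection{From Orientations to Embeddings}

A \emph{network} $N$ is obtained from a simple plane graph $N_0$ with degrees in $\{1,2,3\}$ by subdividing every edge four times. We call the vertices of $N$ \emph{nodes} and the subdivision vertices \emph{relays}. Each node $v$ has a \emph{base} $\beta(v)\in U$, and each edge $e$ has a \emph{weight} $\omega(e)$, which is a positive multiple of $u$. In all our networks, bases and weights are bounded by a constant depending only on $S$.

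In an orientation of $N$, a node \emph{receives} the edges directed towards it. Its \emph{load} is its base plus the total weight it receives.

\begin{lemma}\label{lem:real}
Let $P$ be a fixed set of sizes containing some $s\ge3$ with $s\equiv u\pmod 2$. From a network $N$ one can construct in polynomial time a simple biconnected planar graph $G$ whose faces, in every embedding, consist of one \emph{node face} for each node of $N$ and of \emph{auxiliary faces}. Call an embedding \emph{proper} if all auxiliary faces have size in $P$. Then:
\begin{compactenum}[(a)]
\item The auxiliary faces have the same sizes in all proper embeddings.
\item The vectors of node face sizes of proper embeddings are exactly the load vectors of orientations of $N$.
\end{compactenum}
\end{lemma}

\begin{proof}
We first build a rigid frame with one face for each node, and then make its edges flippable. Assume for now that $N$ is connected.

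\emph{Polygons.} For each node $v$ take a cycle of length $\beta(v)$, its \emph{polygon}. Reserve one edge of the polygon for each edge of $N$ at $v$, respecting their cyclic order. These edges are \emph{links}, and the others are \emph{free}. The free edges between two consecutive links form a \emph{corner}, which may be empty.

For a node of $N_0$, distribute the free edges arbitrarily. Every relay has at least one free edge. Along each subdivided edge, put the free edges of the first and third relay on one side and those of the second and fourth on the other.

For each edge of $N$, identify its two links, following the embedding of $N$. In the resulting plane graph the polygons are faces. The other faces, called \emph{holes}, correspond to the faces of $N$. A hole is bounded by the corners along a facial walk of $N$, so it has length at least~4.

If $u=2$, we also make all holes even. Their total length $\sum_v(\beta(v)-\deg v)$ is even, and every relay has at least two free edges. Moving one free edge of a first relay to the other side changes the parity of the two adjacent holes and leaves both its corners nonempty. The dual of $N_0$ is connected, so such moves along paths of a dual spanning tree remove the odd holes in pairs.

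Each endpoint of a link is shared by the polygons along a \emph{run}, that is, a maximal piece of a facial walk of $N$ whose inner corners are all empty. Of two consecutive relays, one has a nonempty corner on each given side. So a run has at most three inner corners and at most four edges. It cannot turn back at a node of degree one, whose corner is nonempty. As $N$ has girth at least 15, every run is a path. Hence the polygons remain cycles, and each vertex appears exactly once on exactly one hole.

Suppose two polygons share two vertices. By the girth bound, the two runs join the corresponding nodes along the same path, one on each side. An inner node of this path would have degree two and no free edge, which is impossible. So the nodes are adjacent, and the shared vertices are the ends of their link.

\emph{The frame.} Put a new vertex into each hole and join it to all vertices of the hole by \emph{spokes}. By the preceding paragraph, the graph is simple and any two faces meet in nothing, a vertex, or an edge. Hence it is 3-connected.

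Now subdivide the spokes. If $s$ is odd, give each of them length $(s-1)/2$. If $s$ is even, give them lengths $1$ and $s-2$ alternately. All faces other than polygons now have size $s$. We call this operation \emph{filling} a cycle, and we call the resulting graph the \emph{frame}.

If $N$ is disconnected, build a frame for each component and glue the frames one after another along filled faces, identifying corresponding vertices. Before subdivision this glues 3-connected graphs along facial triangles, so the result is again a subdivision of a 3-connected graph.

\emph{Flippable edges.} Let $pq$ be the link of an edge $e$, and put $b=1+\omega(e)$. We attach a graph $K_e$ at $p$ and $q$. If $b+1\in P$, then $K_e$ is a path of length $b$. Otherwise we take two $p$--$q$ paths of lengths $b$ and $s-1$ and fill the cycle they form. For $u=2$ this cycle is even, as required. In the second case $K_e+pq$ is a subdivision of a 3-connected graph. Let $G$ be the resulting graph.

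Only the two polygons at $pq$ contain both $p$ and $q$. So, up to reflection, an embedding of $G$ is determined by choosing for each $e$ the polygon in which $K_e$ is drawn and, in the second case, which of its two paths faces $pq$. The node face of $v$ is what remains of its polygon.

If $K_e$ is not a path, then turning its path of length $b$ towards $pq$ creates an auxiliary face of size $b+1\notin P$. The other choice creates one of size $s$. Hence in a proper embedding the auxiliary face at $pq$ has a fixed size, and $K_e$ enlarges the chosen node face by exactly $b-1=\omega(e)$. Conversely, every choice of polygons gives a proper embedding. This proves (a) and (b).
\end{proof}

Call a node \emph{happy} if its load is in $S$. We now look for sets $S$ for which it is hard to make all nodes happy.

\subsection{Three Patterns}

\begin{lemma}\label{lem:patterns}
Suppose that $S\cap U\not\subseteq\{2+u,\,2+2u\}$ and that $C=U\setminus S$ is not a progression. Then there are $M\in S\cap U$ and a positive multiple $g$ of $u$ such that one of the following holds.
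\begin{compactenum}[(A)]
\item $M-2g\in U$, and neither $M-g$ nor $M-2g$ is in $S$.
\item $M-2g\in U$, and $M+jg\notin S$ for all $j\ge1$.
\item $g\ge2u$, $M+jg\notin S$ for all $j\ge1$, and $S$ contains every element of $U$ that is not congruent to $M$ modulo $g$.
\end{compactenum}
\end{lemma}

\begin{proof}
The set $C$ has at least two elements. If $p<q$ are in $C$ and $2q-p\in S$, then (A) holds with $M=2q-p$ and $g=q-p$. So assume that $2q-p\in C$ whenever $p<q$ are in $C$.

Choose $p,p+g\in C$ with $g>0$ as small as possible. By induction, $p+jg\in C$ for all $j\ge0$. By minimality of $g$, the set $C$ has no other element above $p$. If $q\in C$ and $q<p$, then $2p-q$ is an element of $C$ above $p$, so again $q\equiv p\pmod g$.

Thus $C$ lies in one residue class modulo $g$ and contains all its large elements. Since $C$ is not a progression, this class has a largest element $M$ in $U\setminus C$. If $g\ge2u$, then (C) holds. If $g=u$, then $M=\max(S\cap U)\ge2+3u$, and (B) holds.
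\end{proof}

\begin{lemma}\label{lem:AB}
If (A) or (B) holds, it is NP-hard to decide whether a network has an orientation in which all nodes are happy.
\end{lemma}

\begin{proof}
Let $N_0$ be the incidence graph of an instance of \textsc{Planar 3DM}. Edges at elements of $X_1$ get weight $2g$, and all others get weight $g$. The five edges of $N$ that replace an edge inherit its weight. Define \emph{demands} as follows.
\begin{compactitem}
\item A triple or an element of $X_1$ has demand $2g$.
\item An element of $X_2\cup X_3$ of degree $t$ has demand $(t-1)g$.
\item The demand of a relay is the weight of one of its edges.
\end{compactitem}
The base of each node is $M$ minus its demand. It belongs to $U$ because $M-2g$ does.

If there are $n$ triples, the edges of $N_0$ have total weight $4gn$. The nodes of $N_0$ have total demand
\[
2gn+2g|X_1|+g\,(2n-|X_2|-|X_3|)=4gn .
\]
Each relay adds the same amount to both sums. Therefore the average load is $M$ in every orientation.

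All loads are at least $M-2g$ and congruent to $M$ modulo $g$. So a happy node has load at least $M$ under (A), and at most $M$ under (B). In both cases all nodes are happy if and only if every node receives exactly its demand.

The relays meet their demands precisely when each subdivided edge is oriented consistently, so we may argue in $N_0$. A triple meets its demand precisely when it receives either its edge to $X_1$ or its two other edges. Call it \emph{chosen} in the second case. An element of $X_1$ then receives the edges of its chosen triples, and any other element receives the edges of its unchosen triples. Thus an element meets its demand precisely when it lies in exactly one chosen triple.
\end{proof}

\begin{lemma}\label{lem:C}
If (C) holds, it is NP-hard to decide whether a network has an orientation in which all nodes are happy.
\end{lemma}

\begin{proof}
We use \emph{light} edges of weight $u$, \emph{heavy} edges of weight $g$, and two kinds of nodes.
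\begin{compactitem}
\item A \emph{consumer} has base $M+g$ and only light edges. It is unhappy if it receives no edge, and happy if it receives exactly one.
\item A \emph{guard} has base $M$ and exactly one light edge. It is happy if and only if it receives its light edge or receives no heavy edge.
\end{compactitem}
These properties follow from (C), since $u\not\equiv0\pmod g$.

Take an instance of our variant of \textsc{Planar 3-Sat}. The graph $N_0$ has a consumer for each clause and a guard for each occurrence of a variable. Join each occurrence to its clause, and join any two occurrences of the same variable with opposite signs. Each variable vertex is thereby replaced by a subgraph of a triangle, so $N_0$ is planar and has maximum degree at most three.

On a clause--occurrence edge, the four relays are consumers and all five edges are light. On an edge between opposite occurrences, the four relays are guards and the five edges are heavy, light, heavy, light, heavy. Call an occurrence \emph{selected} if it does not receive its light edge.

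Suppose all nodes are happy. Each clause receives an edge. Every relay on the corresponding path must receive an edge too, so the whole path points to the clause and the occurrence at its other end is selected.

Next, follow a path from a selected occurrence to an opposite one. The selected occurrence cannot receive the first edge. So the first relay receives it and must also receive the second edge. The second relay then receives neither of its edges. In the same way the third relay receives both of its edges and the fourth receives neither. The opposite occurrence therefore receives a heavy edge and is not selected. Hence the selected literals are consistent, and they satisfy all clauses.

Conversely, given a satisfying assignment, select one true occurrence in each clause. Orient its path towards the clause, and orient the other paths of that clause towards their occurrences. Each path between opposite occurrences has an unselected end. Orient it as in the preceding paragraph, so that this end receives the last edge. Then all nodes are happy.
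\end{proof}

\paragraph{Hardness in Theorem~\ref{thm:decision}.}
Suppose that none of (i)--(iii) holds. Take $u=1$ if $S$ has an odd element and $u=2$ otherwise. Then Lemma~\ref{lem:patterns} applies, so by Lemmas~\ref{lem:AB} and~\ref{lem:C} it is NP-hard to make all nodes of a network happy. Lemma~\ref{lem:real} with $P=S$ turns the network into an equivalent instance of $S$-\Faces. The reduction uses only finitely many constants that depend on $S$.\hfill$\qed$

\paragraph{Hardness in Theorem~\ref{thm:opt}.}
Suppose that $\overline S$ is not a progression. Then $S\cap\{3,4,\dots\}$ is nonempty. Take $u=1$ and apply Lemma~\ref{lem:real} with $P=\{2,3,\dots\}$. Every embedding is now proper, and its number of bad faces is a known number plus the number of unhappy nodes.

If $S\not\subseteq\{2,3,4\}$, then Lemmas~\ref{lem:patterns}--\ref{lem:C} give hardness. Otherwise let $N_0$ be a planar graph of maximum degree three without isolated vertices. Give every node of $N$ base $\max S$ and every edge weight~1. A node is happy precisely when it receives no edge. So the largest possible number of happy nodes is the independence number of $N$, which exceeds that of $N_0$ by $2|E(N_0)|$.\hfill$\qed$

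\section{Polynomial-Time Algorithms}\label{sec:easy}

Case (iii) reduces to case (ii). Indeed, an embedding whose faces are all even exists only if the graph is bipartite. In a bipartite graph all faces are even, so we may add all odd sizes to $S$. It therefore remains to solve $S$-\Faces{} in case (i) and $S$-\Bad{} in case (ii).

\subsection{Reduction to R-Nodes}\label{sec:dp}

Call two positive integers $a,a'$ \emph{equivalent} if, for every $t\ge0$, either both or neither of $a+t$ and $a'+t$ lie in $S$. This relation is compatible with addition. It has finitely many classes, because in both cases $S$ is eventually periodic. Let $R$ consist of the least element of each class.

Let $\mathcal E$ be an embedding of $\pert(\mu)$ whose left and right boundary paths have lengths $a$ and $b$. Let $c(\mathcal E)$ be its number of bad inner faces. For $x,y\ge1$ put
\[
c_{x,y}(\mathcal E)=c(\mathcal E)+[a+x\notin S]+[b+y\notin S],
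\]
where a bracket equals~1 if its condition holds and~0 otherwise. This counts the bad faces when the rest of the graph contributes $x$ edges to the left face and $y$ edges to the right face.

Working bottom-up, we compute a set $W(\mu)$ consisting of one minimizer of $c_{x,y}$ for each $x,y\in R$, together with the mirror images of these minimizers. The set has constant size. At the child of the root, a minimizer of $c_{1,1}$ is an optimal embedding of the whole graph.

\begin{lemma}\label{lem:replace}
For all $x,y$, some minimizer of $c_{x,y}$ at $\mu$ uses an embedding from $W(\nu)$ for every child $\nu$.
\end{lemma}

\begin{proof}
Take any minimizer, and count the parent edge as $x$ edges on one side and $y$ on the other. The boundary paths of a child $\nu$ lie on two distinct faces, whose remaining lengths are some $x',y'\ge1$. The embedding of $\nu$ affects the total only through its value of $c_{x',y'}$, and this function depends only on the classes of $x'$ and $y'$. So we may replace that embedding by a member of $W(\nu)$. Do this for one child after another.
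\end{proof}

Q-nodes are trivial. At an S-node we scan the children in order. For each pair of classes of the two boundary lengths so far, we keep a cheapest choice.

At a P-node we must also order the children. The \emph{profile} of a child $\nu$ records, for each member of $W(\nu)$, the classes of its two boundary lengths and the amount by which its value of $c$ exceeds the least value in $W(\nu)$. This excess is at most~2, since each member, up to mirroring, minimizes some $c_{x,y}$. So there are constantly many profiles, and children with equal profiles are interchangeable.

We place the children from left to right by dynamic programming. A state records how many children of each profile have been placed and the class of the current rightmost boundary length. There are polynomially many states. Faces of size~2 occur only at P-nodes, where they are treated like all other faces.

At an R-node the skeleton has two mirror-image embeddings, and we try both. All its faces have at least three edges. It remains to choose a member of $W(\nu)$ for every child $\nu$.

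\subsection{Small Faces}

In case (i) we only need embeddings without bad faces. We therefore store a minimizer of $c_{x,y}$ only if its value is zero, and we reject if some $W(\mu)$ is empty. The preceding arguments are unchanged.

Let $u=1$ if $S\subseteq\{2,3,4\}$. Otherwise let $u=2$ and reject unless the graph is bipartite. Consider an R-node and a pair $x,y$. For the skeleton edge $e$ of a child, put $m_e=2$ if $u=2$ and the poles of the child have the same color, and put $m_e=1$ otherwise. Each boundary path of this child has length $m_e+uj$ for some $j\ge0$, which we call its \emph{excess}.

The \emph{base} of a skeleton face is the sum of its numbers $m_e$, with $x$ or $y$ in place of $m_e$ for the parent edge. If $u=2$ and some base is odd, there is no solution. Otherwise every base is at least $2+u$, whereas $\max S\le2+2u$. So the total excess on each face must be 0 or~1, and we discard all child embeddings with a boundary path of larger excess.

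Form the incidence graph between the skeleton faces and the non-parent skeleton edges. Selecting an incidence means that the corresponding boundary path has excess~1. The allowed degrees of a face form a subset of $\{0,1\}$, determined by its base and by $S$. Since $W(\nu)$ is closed under mirroring, the constraint at a skeleton edge depends only on its degree, and the allowed degrees form a subset of $\{0,1,2\}$. Cornu\'ejols' theorem now solves the R-node. This proves case (i).

\subsection{Avoiding a Progression}\label{sec:avoid}

Let $\overline S=\{s\ge3:s\equiv r\pmod d\}$ and $\Gamma=\Z/d\Z$, where $\Gamma=\Z$ if $d=0$.

An \emph{avoidance instance} is a simple graph $H$ with a \emph{forbidden value} $r_v\in\Gamma$ at each vertex and a nonempty list of \emph{options} $(a,b)\in\Gamma^2$ at each edge. An option gives $a$ to one endpoint and $b$ to the other. Lists are symmetric: with $(a,b)$ they contain $(b,a)$. An \emph{assignment} picks one option for each edge. It \emph{violates} $v$ if the values given to $v$ sum to $r_v$, and it is a \emph{solution} if it violates no vertex.

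An edge whose list is $\{(a,a)\}$ is \emph{rigid}. Any other edge is \emph{flexible}, and by symmetry it offers at least two values to each endpoint. We repeatedly use the following observation.

\begin{lemma}\label{lem:tree}
Let $T$ be a spanning tree of flexible edges and let $v$ be a vertex. Every choice of options outside $T$ extends to an assignment that violates no vertex other than $v$.
\end{lemma}

\begin{proof}
Root $T$ at $v$ and proceed from the leaves. When we reach $w\ne v$, only the edge to its parent is undecided. This edge offers two values to $w$, and at most one of them violates $w$.
\end{proof}

\begin{lemma}\label{lem:avoid}
In polynomial time one can find a solution of an avoidance instance or determine that there is none.
\end{lemma}

\begin{proof}
Fixing the option of an edge amounts to deleting the edge and shifting two forbidden values. So it suffices to decide existence, as a solution can then be found edge by edge. For the same reason we may delete all rigid edges, and we may assume that $H$ is connected. A single vertex or edge is handled directly.

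\emph{The 2-connected case.} Suppose that $H$ is 2-connected and has no solution. We show that the instance is then a system of parity equations. A \emph{$v$-state} is an assignment that violates $v$ and no other vertex. Since $H-e$ is connected for every edge $e$, Lemma~\ref{lem:tree} gives a $v$-state for every $v$, even with a prescribed option on $e$.

First, distinct options of an edge $vw$ differ at both ends. If two of them agreed at $w$, we could take a $v$-state using one and switch to the other, obtaining a solution. The same holds with $v$ and $w$ exchanged.

Second, in a $v$-state, changing the option of an edge $vw$ satisfies $v$, so it must produce a $w$-state. Only one value violates $w$. Hence every list has exactly two options, and \emph{switching} an edge at the violated vertex moves the violation across that edge.

Third, fix a $v$-state. For an edge $e$ at $v$, let $\delta_e\ne0$ be the change in the sum at $v$ caused by switching $e$. Any two edges $e,f$ at $v$ lie on a common cycle. Switching the edges of this cycle in order, starting with $e$, carries the violation around the cycle and back to $v$. Therefore
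\[
\delta_e+\delta_f=0 .
\]
If $v$ has degree two, it follows that $v$ is violated exactly when an even number of its edges are switched. If $v$ has degree at least three, all $\delta_e$ equal one element of order two, and the same conclusion holds.

This gives the algorithm. Check that every list has exactly two options, that the constraint at each vertex of degree two is a parity equation, and that at each other vertex all $\delta_e$ equal one element of order two. If a check fails, a solution exists. Otherwise every constraint is a parity equation or is vacuous, and we use Gaussian elimination over $\Z/2\Z$.

\emph{Cutvertices.} Let $B$ be an end block of $H$ with cutvertex $v$. By Lemma~\ref{lem:tree}, some assignment on $B$ violates no vertex of $B-v$. Let $t$ be the sum it gives to $v$. Using the cases above, decide whether $B$ has a solution when the forbidden value of $v$ is changed to $t$.

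If so, $B$ can give two different sums to $v$ without violating a vertex of $B-v$. Then $H$ has a solution: apply Lemma~\ref{lem:tree} to the rest of $H$ with root $v$, and complete it with one of these two assignments.

If not, every assignment on $B$ that violates no vertex of $B-v$ gives $t$ to $v$. We delete $B-v$, replace $r_v$ by $r_v-t$, and continue.
\end{proof}

\begin{lemma}\label{lem:weighted}
Suppose that options have nonnegative integer costs, with equal costs for $(a,b)$ and $(b,a)$. An assignment minimizing its total cost plus its number of violated vertices can be found in polynomial time.
\end{lemma}

\begin{proof}
Subtract a constant from the costs on each edge so that its cheapest options have cost zero. Consider the instance with only these options, and the components of its graph of flexible edges. An edge between two components has a single zero-cost option. With these options fixed, call a component \emph{deficient} if it has no zero-cost solution. Lemma~\ref{lem:avoid} identifies the deficient components. Let $h$ be their number.

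Call two deficient components \emph{compatible} if some edge between them has an option of cost~1 that differs from its zero-cost option at both ends. Let $m$ be the size of a maximum matching of compatible pairs. We claim that the optimum is $h-m$.

For the upper bound, use a solution in every component that is not deficient. By Lemma~\ref{lem:tree}, each deficient component has a zero-cost assignment that violates exactly one vertex, which we may choose. For a matched pair, choose the two ends of the joining edge. Changing that edge to its option of cost~1 then removes both violations. The total is $m+(h-2m)=h-m$.

For the lower bound, take any assignment. Each deficient component has at least one of the following:
\begin{compactitem}
\item a violated vertex;
\item an edge of positive cost with both ends in the component;
\item an edge leaving it whose value at the end inside the component differs from the zero-cost value.
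\end{compactitem}
Charge the component to one such item. Every charged item contributes at least~1. An item is charged at most twice, and only an edge of the third kind can be charged twice. The edges of cost~1 that are charged twice form a matching of compatible pairs. So the total is at least $h-m$.
\end{proof}

Now consider an R-node $\mu$ and a pair $x,y$. Let $H$ be the dual of $\skel(\mu)$ without the dual of the parent edge. It is simple because the skeleton is 3-connected. The options for the edge of a child $\nu$ are the pairs of boundary lengths in $W(\nu)$, taken in $\Gamma$. The cost of an option is the least value of $c$ with which it occurs. The two faces at the parent edge have forbidden values $r-x$ and $r-y$, and all other faces have forbidden value $r$.

Every skeleton face has size at least three, so it is bad exactly when its vertex is violated. Thus Lemma~\ref{lem:weighted} yields a minimizer of $c_{x,y}$. This completes the proofs of Theorems~\ref{thm:decision} and~\ref{thm:opt}.

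\section{Series-Parallel Graphs}\label{sec:sp}

Series-parallel graphs have no R-nodes. By Section~\ref{sec:dp}, \textsc{MinMaxFace} and \textsc{UniformFaces} are therefore polynomial-time solvable on them for every fixed $k$. For unbounded $k$, ordering the children of a single P-node is already hard.

\begin{proof}[of Theorem~\ref{thm:sp}]
Both problems are in NP. We reduce from \textsc{3-Partition}. We are given numbers $a_1,\dots,a_{3m}$ in unary, with sum $mB$ and with $B/4<a_i<B/2$, and we must split them into $m$ groups of sum $B$.

Replace each $a_i$ by $2a_i+1$ and $B$ by $2B+3$. By the original bounds, every group with the new target sum is still a triple, so the answer is unchanged. Hence we may assume that $B\ge3$ is odd and that $0<a_i\le B$. Put $k=9B$.

Let $D$ be the parallel composition of three branches:
\begin{compactitem}
\item an edge;
\item a path of length $(k-3)/2$, followed by two parallel paths of lengths $(k+1)/2$ and $(k-1)/2$;
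\item a path of length~2.
\end{compactitem}
The second branch has boundary paths of lengths $k-1$ and $k-2$. So $D$ has an embedding with three inner faces of size $k$ and boundary paths of lengths 1 and~2. Conversely, since $2|E(D)|=3k+3$, every embedding of $D$ whose inner faces have size $k$ has these boundary lengths.

For each $i$, choose $t_i\in\{2B,2B+1\}$ such that $p_i=(k-a_i-3t_i)/2$ is an integer. Then $p_i>0$. The \emph{item} $I_i$ is the series composition of $t_i$ copies of $D$ and a path of length $p_i$. If its inner faces have size $k$, its two boundary lengths sum to $k-a_i$. By flipping copies of $D$, either boundary length can be given any integer value within $t_i/2$ of $(k-a_i)/2$. These values include all integers from $(k-B)/2$ to $(k+B)/2$.

Let $G$ be the parallel composition of the $3m$ items and of $m$ \emph{separators}, which are paths of length $(k+B)/2$. This graph is simple, biconnected, and series-parallel. When the copies of $D$ are embedded as above, the $4m$ faces between consecutive branches have total size
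\[
\sum_i(k-a_i)+m(k+B)=4mk .
\]
So the average face size is $k$, and by Euler's formula it is $k$ in every embedding. Hence all faces have size at most $k$ if and only if all faces have size exactly $k$.

Consider such an embedding and traverse the branches in cyclic order. If a branch has right boundary length $\rho$, the next branch must have left boundary length $k-\rho$. If that branch is the item $I_i$, its right boundary length is then $\rho-a_i$. We have $\rho=(k+B)/2$ after each separator, and we need $\rho=(k-B)/2$ before the next one. Thus the items between two consecutive separators sum to $B$.

Conversely, given a partition, put one group between each two consecutive separators. All required values of $\rho$ lie between $(k-B)/2$ and $(k+B)/2$, so the items can realize them.
\end{proof}

\subsubsection*{Open Problems.}
Our algorithms assume biconnectivity. Which of the tractable sets remain tractable when cutvertices are allowed? Theorems~\ref{thm:decision} and~\ref{thm:opt} cover face costs with values in $\{0,\infty\}$ and in $\{0,1\}$. Is there a similar classification for arbitrary costs that depend on the face size? Finally, our results do not determine the best approximation ratio for \textsc{MinMaxFace}.

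\begin{thebibliography}{15}

\bibitem{cor} G.~Cornu\'ejols. General factors of graphs. \emph{J. Combin. Theory Ser. B}, 45(2):185--198, 1988.

\bibitem{djkr} G.~Da Lozzo, V.~Jel\'inek, J.~Kratochv\'il, and I.~Rutter. Planar embeddings with small and uniform faces. In \emph{ISAAC 2014}. arXiv:1409.4299.

\bibitem{dr} G.~Da Lozzo and I.~Rutter. On the complexity of realizing facial cycles. arXiv:1607.02347, 2016.

\bibitem{dt} G.~Di Battista and R.~Tamassia. On-line graph algorithms with SPQR-trees. In \emph{ICALP 1990}, LNCS 443, pages 598--611.

\bibitem{df} M.~E. Dyer and A.~M. Frieze. Planar 3DM is NP-complete. \emph{J. Algorithms}, 7(2):174--184, 1986.

\bibitem{fkmp} M.~R. Fellows, J.~Kratochv\'il, M.~Middendorf, and F.~Pfeiffer. The complexity of induced minors and related problems. \emph{Algorithmica}, 13:266--282, 1995.

\bibitem{gj77} M.~R. Garey and D.~S. Johnson. The rectilinear Steiner tree problem is NP-complete. \emph{SIAM J. Appl. Math.}, 32(4):826--834, 1977.

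\bibitem{gj79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{gm} C.~Gutwenger and P.~Mutzel. A linear time implementation of SPQR-trees. In \emph{GD 2000}, LNCS 1984, pages 77--90.

\bibitem{lst} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos. Approximation algorithms for scheduling unrelated parallel machines. \emph{Math. Program.}, 46:259--271, 1990.

\bibitem{lov} L.~Lov\'asz. Antifactors of graphs. \emph{Period. Math. Hungar.}, 4:121--123, 1973.

\bibitem{mt} B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{mw} P.~Mutzel and R.~Weiskircher. Optimizing over all combinatorial embeddings of a planar graph. In \emph{IPCO 1999}, LNCS 1610, pages 361--376.

\bibitem{sebo} A.~Seb\H{o}. General antifactors of graphs. \emph{J. Combin. Theory Ser. B}, 58(2):174--184, 1993.

\bibitem{woe} G.~J. Woeginger. Embeddings of planar graphs that minimize the number of long-face cycles. \emph{Oper. Res. Lett.}, 30:167--168, 2002.

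\end{thebibliography}
\end{document}
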